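# The Stone–Weierstrass theorem for polynomial maps from tori into compact homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which continuous maps from a torus of any dimension into a compact homogeneous space are limits of trigonometric polynomials with values in that space. For a semisimple group, these are exactly the maps homotopic to an orbit map of an abelian subgroup. The result holds with interpolation of jets and in the presence of an involutive symmetry. In particular, every polynomial map from a torus into a sphere of dimension at least two is null-homotopic. We also obtain the unstable homotopy classification of finite range lattice Hamiltonians all of whose bands are flat.

## 1. Introduction

Throughout, $V$ is a Euclidean vector space, $G\subset O(V)$ is a compact connected group with Lie algebra $\mathfrak g$, and $Y\subset V$ is an orbit of $G$. Every homogeneous space of a compact connected Lie group can be realised in this way. We write $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ and embed it in $(\mathbb C^*)^d$ by $z_j=e^{it_j}$. A map $\mathbb T^d\to Y$ is *polynomial* if its coordinates are trigonometric polynomials. It is *regular* if they are quotients of trigonometric polynomials with nowhere vanishing denominators.

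For regular maps, approximability depends only on the homotopy class.

**Theorem 1.1** (Bochnak–Kucharz [4]). *A continuous map from a real algebraic variety into a homogeneous space of a linear real algebraic group is a limit of regular maps if and only if it is homotopic to a regular map.*

A version with interpolation, for uniformly retract rational targets, is due to Banecki [1]. These results depend on the use of denominators, and they do not say which homotopy classes occur. We consider the following problem.

> Which homotopy classes of maps $\mathbb T^d\to Y$ contain polynomial maps, and what is the closure of the set of polynomial maps?

Special cases have been studied in several fields. Loday [12] proved that polynomial maps $\mathbb T^n\to\mathbb S^n$ are null-homotopic for $n\ge2$. Pressley and Segal [16, Proposition 3.5.3] proved that polynomial loops are dense in the loop group of a compact semisimple group.

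In physics, a periodic finite range Hamiltonian with all bands flat is a polynomial map into a conjugacy class of Hermitian matrices. Chen, Mazaheri, Seidel and Tang [6] showed that such bands have Chern number zero. Read [17] showed that, in each of the ten standard symmetry classes, finite range permits only those K-theoretic invariants which come from dimension at most one. K-theory does not see unstable invariants, such as that of the Hopf insulator [13]. To our knowledge the unstable problem has remained open.

We solve it for all $d$ and all $Y$. The answer involves the following maps.

**Definition 1.2.** A map $h:\mathbb T^d\to Y$ is a *helix* if
$$h(t)=\exp(t_1\xi_1+\dots+t_d\xi_d)\,y$$
for some $y\in Y$ and commuting $\xi_1,\dots,\xi_d\in\mathfrak g$. Only $h$, and not the exponential, is required to be periodic.

The coordinates of a helix are periodic finite exponential sums, so helices are polynomial.

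Let $G'=[G,G]$ and let $q:Y\to B:=Y/G'$ be the quotient map. After a choice of origin $B$ is a torus, and it is a point if $G$ is semisimple. A map $\mathbb T^d\to B$ is *affine* if it is a translate of a homomorphism.

**Theorem 1.3.** *Every polynomial map $\mathbb T^d\to Y$ is homotopic to a helix. A continuous map $f:\mathbb T^d\to Y$ is a uniform limit of polynomial maps if and only if $f$ is homotopic to a helix and $q\circ f$ is affine.*

We prove a stronger version, which allows for a symmetry. Let $\theta\in O(V)$ satisfy $\theta^2=1$, $\theta G\theta=G$ and $\theta Y=Y$. It acts on $G$ and $\mathfrak g$ by conjugation. A map $f$ from $\mathbb T^d$ to $Y$, $G$ or $\mathfrak g$ is *symmetric* if $f(-t)=\theta(f(t))$. A homotopy is symmetric if it consists of symmetric maps. A *symmetric helix* is a helix with $\theta(\xi_j)=-\xi_j$ and $\theta y=y$.

**Theorem 1.4.** *Every symmetric polynomial map $\mathbb T^d\to Y$ is symmetrically homotopic to a symmetric helix.*

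**Theorem 1.5.** *Assume that $\theta$ does not restrict to the identity on any simple ideal of $\mathfrak g$. Let $f:\mathbb T^d\to Y$ be a symmetric map of class $\mathcal C^r$, where $0\le r<\infty$. The following are equivalent.*

1. *$f$ is a uniform limit of symmetric polynomial maps.*
2. *$f$ is symmetrically homotopic to a symmetric helix, and $q\circ f$ is affine.*
3. *For every finite set $\Sigma\subset\mathbb T^d$, the map $f$ is a $\mathcal C^r$ limit of symmetric polynomial maps having the same $r$-jets as $f$ on $\Sigma$.*

Theorem 1.3 follows by applying these results to the orbit $Y\times Y$ of $G\times G$, with $\theta$ exchanging the factors. The symmetric maps are then the maps $t\mapsto(f(t),f(-t))$ with $f$ arbitrary.

**Remark 1.6.** On Hermitian matrices, the involutions $H\mapsto U\bar HU^{-1}$, $H\mapsto-U\bar HU^{-1}$ and $H\mapsto JHJ^{-1}$ describe time reversal, particle–hole symmetry and inversion. Here $U,J$ are constant unitary matrices with $U\bar U=\pm1$ and $J^2=1$. A chiral symmetry is accounted for by the choice of $Y$. Theorem 1.4 therefore covers all ten symmetry classes with any fixed number of bands. We do not treat symmetries acting on the torus otherwise than by $t\mapsto\pm t$.

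For many targets the criterion is very simple.

**Corollary 1.7.** *Let $Y$ be a sphere $\mathbb S^k$ with $k\ge2$, an adjoint orbit of a compact semisimple group, or a compact simply connected Lie group. For every $d$, all polynomial maps $\mathbb T^d\to Y$ are null-homotopic, and they are dense among the null-homotopic maps.*

*Proof.* In each case $G$ can be taken semisimple, so it suffices to contract a helix. Its image lies in an orbit of a maximal torus $T\subset G$.

In $\mathbb S^k$ such an orbit has dimension at most $(k+1)/2<k$, so it misses a point. In an adjoint orbit it lies in a $T$-invariant Schubert cell, which is contractible. If $Y=G$ is simply connected and $G$ acts by left translations, the orbit is a translate of $T$. The inclusion $T\to G$ is a pointwise product of loops in $G$, each of which is contractible. ∎

In particular, no finite range two-band Hamiltonian with both bands flat has a nonzero Hopf invariant.

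**Corollary 1.8.** *A continuous map $f:\mathbb T^d\to U(N)$ is a uniform limit of unitary valued trigonometric polynomials if and only if $\det f=cz^k$, for a constant $c$ and some $k\in\mathbb Z^d$, and $f$ is homotopic to $\operatorname{diag}(z^k,1,\dots,1)$.*

*Proof.* Let $U(N)$ act on itself by left translations, so that $q=\det$. A helix is a translate of a homomorphism, hence is homotopic to a diagonal matrix of monomials. Since the loop $\operatorname{diag}(w,w^{-1})$ is contractible in $SU(2)$, that matrix is homotopic to one of the stated form. ∎

**Corollary 1.9.** *Let $\mathcal T$ be an antiunitary operator on $\mathbb C^N$ with $\mathcal T^2=\pm1$. Every polynomial family of orthogonal projections with $P(-t)=\mathcal TP(t)\mathcal T^{-1}$ is homotopic to a constant family through continuous families with the same symmetry.*

*Proof.* By Theorem 1.4 we may assume that $P$ is a symmetric helix. The Hermitian operators $i\xi_j$ commute with each other and with $\mathcal T$. Thus $\mathbb C^N$ is a direct sum of minimal $\mathcal T$-invariant subspaces on which all $\xi_j$ are scalar.

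Some sum $C$ of these subspaces is complementary to the range of $P(0)$, and hence to the range of every $P(t)$. The complements of $C$ form an affine space on which $\mathcal T$ acts by a real affine map. Contract this space linearly to the range of $P(0)$. ∎

We end with the origins of the tools used. The reduction to finite stabilisers in Section 3 is that of Chernousov, Gille and Reichstein [7]. Section 4 combines two known principles: a vertex of a Newton polytope gives tori on which the polynomial has no zeros [8, Chapter 6], and fixed points of abelian groups pass to projective targets [18]. Its algebraic part is close to the theory of loop torsors of Gille and Pianzola [9]. Section 5 extends the $SU(2)$ argument of [16]. The device used there of pairing a spray with a right inverse near the diagonal appears in algebraic form in [1].

## 2. Preliminaries

Let $G_{\mathbb C}\subset GL(V_{\mathbb C})$ be the complexification of $G$, and put $Y_{\mathbb C}=G_{\mathbb C}Y$. We give $\mathfrak g$ the inner product $-\operatorname{tr}(\xi\eta)$. We use the following classical facts [2, 10, 14].

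**Theorem 2.1.** *The orbit $Y_{\mathbb C}$ is Zariski closed in $V_{\mathbb C}$. The stabiliser in $G_{\mathbb C}$ of a point $y\in Y$ is the complexification of $G_y$, and so is reductive. The map*
$$\{(y,\xi)\in Y\times\mathfrak g:\xi\perp\mathfrak g_y\}\to Y_{\mathbb C},\qquad(y,\xi)\mapsto\exp(i\xi)y$$
*is a diffeomorphism.*

The antilinear involution $\sigma(v)=\theta\bar v$ defines real forms of $G_{\mathbb C}$ and $Y_{\mathbb C}$, which we denote by $\mathbf G$ and $\mathbf Y$. From now on, real points and real subgroups refer to $\sigma$. The group $\mathbf G(\mathbb R)$ is usually not compact. Matrix entries are taken in a basis of $V_{\mathbb C}$ fixed by $\sigma$.

A map $F$ defined on a conjugation invariant subset of $(\mathbb C^*)^d$ is *real* if $F(\bar z)=\sigma(F(z))$. A map $\mathbb T^d\to Y$ is real exactly when it is symmetric. Since $\mathbb T^d$ is Zariski dense in $(\mathbb C^*)^d$, a symmetric polynomial map extends to a real morphism $(\mathbb C^*)^d\to Y_{\mathbb C}$.

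We write $s^n=(s_1^n,\dots,s_d^n)$, and denote by $\mu_n^d$ the kernel of $s\mapsto s^n$. A *complex helix* is a map $(\mathbb C^*)^d\to Y_{\mathbb C}$ of the form
$$s^n\mapsto a(s)y,$$
where $a:\mathbb G_m^d\to\mathbf G$ is a homomorphism over $\mathbb R$ and $y\in\mathbf Y(\mathbb R)$ is fixed by $a(\mu_n^d)$.

**Lemma 2.2.** *Let $f:\mathbb T^d\to Y$ be a symmetric polynomial map. Suppose that, on some torus $\{|z_j|=\rho_j\}$, its extension is homotopic to a complex helix through real maps into $Y_{\mathbb C}$. Then $f$ is symmetrically homotopic in $Y$ to a symmetric helix.*

*Proof.* Both maps are defined on all of $(\mathbb C^*)^d$, and changing the radii commutes with conjugation. Hence they are also homotopic through real maps on $\mathbb T^d$.

Let $\mathfrak p$ be the $(-1)$-eigenspace of $\theta$ in $\mathfrak g$. The Cartan decomposition is $\mathbf G(\mathbb R)=G^\theta\exp(i\mathfrak p)$. By conjugacy of maximal split tori, there is $c\in\exp(i\mathfrak p)$ such that $a'=cac^{-1}$ maps the Lie algebra of $(\mathbb R^*)^d$ into $i\mathfrak p$. Equivalently,
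$$a'(e^{it})=\exp\Big(\sum_j t_j\xi_j\Big)$$
with commuting $\xi_j\in\mathfrak p$. A path from $1$ to $c$ in $\mathbf G(\mathbb R)$ deforms $a(s)y$ to $a'(s)cy$ through real maps.

Theorem 2.1 gives a retraction $\pi:Y_{\mathbb C}\to Y$, namely $\pi(\exp(i\xi)y')=y'$ for $\xi\perp\mathfrak g_{y'}$. It commutes with $G$ and satisfies $\pi\sigma=\theta\pi$. Composing our homotopy with $\pi$ gives a symmetric homotopy from $f$ to the symmetric helix $\exp(\sum_j t_j\xi_j/n)\,\pi(cy)$. ∎

We will work on very small tori. Fix positive numbers $\omega_1,\dots,\omega_d$ which are linearly independent over $\mathbb Q$, and put
$$T_\varepsilon=\{s\in\mathbb C^d:|s_j|=\varepsilon^{\omega_j}\},\qquad s_\varepsilon=(\varepsilon^{\omega_1},\dots,\varepsilon^{\omega_d}).$$
Let $\mathcal M$ be the field of fractions of the ring $\mathbb R\{s_1,\dots,s_d\}$ of convergent power series.

**Observation 2.3.** *Every nonzero $u\in\mathcal M$ is holomorphic near $T_\varepsilon$ for small $\varepsilon$. There are $c\in\mathbb R^*$ and $\alpha\in\mathbb Z^d$ such that*
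$$u(s)=cs^\alpha(1+o(1))$$
*uniformly on $T_\varepsilon$ as $\varepsilon\to0$. Consequently:*

1. *If $u(s_\varepsilon)$ stays bounded, then $u$ converges uniformly on $T_\varepsilon$ to a real constant.*
2. *An $\mathcal M$-point of a projective variety over $\mathbb R$ converges uniformly on $T_\varepsilon$ to a real point.*

*Proof.* A nonzero power series has a unique term $cs^\alpha$ for which $\langle\alpha,\omega\rangle$ is minimal. On $T_\varepsilon$, the sum of the moduli of the other terms divided by $|s^\alpha|$ tends to zero by dominated convergence. Taking quotients gives the expansion.

In (1), boundedness forces $\alpha=0$ or $\langle\alpha,\omega\rangle>0$. For (2), divide the homogeneous coordinates by one with minimal $\langle\alpha,\omega\rangle$ and apply (1). ∎

## 3. Reduction to finite stabilisers

We need the following theorem of Brion [5, Theorem 1.1]. *If $N$ is an algebraic group over a field and $T$ is a normal subgroup with $N/T$ finite, then $N=TS$ for a finite subgroup $S$ defined over that field.*

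The next lemma is a form of the result of [7]. We include the proof because our stabilisers are real and may be disconnected.

**Lemma 3.1.** *Let $\mathbf H\subset\mathbf G$ be a real subgroup with reductive identity component, let $K$ be a field containing $\mathbb R$, and let $f\in(\mathbf G/\mathbf H)(K)$. There is a finite real subgroup $S\subset\mathbf H$ such that $f$ lifts to $(\mathbf G/S)(K)$.*

*Proof.* Choose a maximal torus $T$ of $\mathbf H$ defined over $\mathbb R$, and let $N$ be its normaliser in $\mathbf H$. Since $N/T$ is finite, $N=TS_0$ for a finite real subgroup $S_0$. Put $T_0=T\cap S_0$.

The stabiliser of $f$ has a maximal torus $T'$ defined over $K$. Maximal tori are conjugate over $\bar K$. Hence there are a finite Galois extension $K'/K$ containing $\sqrt{-1}$ and a lift $e\in\mathbf G(K')$ of $f$ with $eTe^{-1}=T'$.

For $\gamma\in\Gamma=\operatorname{Gal}(K'/K)$, the element $e^{-1}\gamma(e)$ lies in $N(K')$. Write
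$$e^{-1}\gamma(e)=t_\gamma s_\gamma,\qquad t_\gamma\in T(K'),\quad s_\gamma\in S_0(K').$$
The formula $\gamma*t=s_\gamma\gamma(t)s_\gamma^{-1}$ defines an action of $\operatorname{Gal}(\bar K/K)$ on $T(\bar K)$. The cocycle identity gives
$$t_{\gamma\delta}\equiv t_\gamma\,(\gamma*t_\delta)\pmod{T_0}.$$
Taking the product over $\delta\in\Gamma$ and putting $b=\prod_\delta t_\delta$, we get
$$b\equiv t_\gamma^{|\Gamma|}(\gamma*b)\pmod{T_0}.$$

Choose $b_1\in T(\bar K)$ with $b_1^{|\Gamma|}=b$. For every $\gamma\in\operatorname{Gal}(\bar K/K)$, the element $b_1^{-1}t_\gamma(\gamma*b_1)$ then lies in the torsion subgroup $T[m]$, where $m=|\Gamma|\,|T_0|$. The group $S=T[m]S_0$ is finite and real, and
$$(eb_1)^{-1}\gamma(eb_1)=b_1^{-1}t_\gamma(\gamma*b_1)s_\gamma\in S(\bar K).$$
Thus the coset $eb_1S$ is a $K$-point lifting $f$. ∎

## 4. Deformation to a helix

In this section we prove Theorem 1.4. We use the standard structure theory of parabolic subgroups [3, §§20–21 and 24].

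*Proof of Theorem 1.4.* Let $f$ be a symmetric polynomial map. By Lemma 2.2, it suffices to deform its extension to a complex helix on one small torus.

**Step 1. Lifting to the group near a corner.**

The value of $f$ at $t=0$ identifies $\mathbf Y$ with $\mathbf G/\mathbf H$ for a reductive real subgroup $\mathbf H$. Apply Lemma 3.1 with $K=\mathbb R(z_1,\dots,z_d)$. We obtain an affine homogeneous variety $Z$ with finite stabilisers, an equivariant real morphism $Z\to\mathbf Y$, and a real rational lift
$$F:(\mathbb C^*)^d\dashrightarrow Z(\mathbb C)$$
of $f$. It is regular outside the zero set of a nonzero Laurent polynomial $Q$.

Divide $Q$ by its lexicographically smallest monomial. Its nonzero exponents are then lexicographically positive. For large $N$, the unimodular transformation
$$(\beta_1,\beta_2,\beta_3,\dots)\mapsto(\beta_1,\ N\beta_1+\beta_2,\ N^2\beta_1+N\beta_2+\beta_3,\ \dots)$$
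sends all of them into $\mathbb Z_{\ge0}^d$. Automorphisms of $\mathbb T^d$ preserve symmetric homotopies and symmetric helices. We may therefore assume that $Q$ is a polynomial with $Q(0)\ne0$. Then $F$ is holomorphic on $D=\{0<|z_j|<\delta\}$ for some $\delta>0$.

Choose $z_0\in D$ with positive real coordinates. Put $o=F(z_0)\in Z(\mathbb R)$, and let $S_o\subset G_{\mathbb C}$ be its stabiliser. The orbit map $G_{\mathbb C}\to Z(\mathbb C)$ is a finite covering with group $S_o$.

Let $n$ be a multiple of $|S_o|$, and let $s_0$ be the positive $n$-th root of $z_0$. The map $s\mapsto F(s^n)$ has trivial monodromy, so it has a holomorphic lift $g$:
$$F(s^n)=g(s)o,\qquad g(s_0)=1.$$
Uniqueness of lifts gives a homomorphism $\varphi:\mu_n^d\to S_o$ such that
$$g(\bar s)=\sigma(g(s)),\qquad g(\zeta s)=g(s)\varphi(\zeta)\quad(\zeta\in\mu_n^d).\tag{4.1}$$
In particular $\sigma(\varphi(\zeta))=\varphi(\bar\zeta)$, so the image $\Phi$ of $\varphi$ is a finite real subgroup.

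The orbit map is a finite morphism. Hence the entries of $g$ satisfy monic equations whose coefficients are regular functions on $Z$ evaluated at $F(s^n)$. Near the origin they are therefore bounded by a negative power of $|s_1\cdots s_d|$. By the Riemann extension theorem and (4.1), $g\in\mathbf G(\mathcal M)$.

A homotopy of maps $T_\varepsilon\to G_{\mathbb C}$ satisfying (4.1) induces a homotopy of real maps from the torus $\{|z_j|=\varepsilon^{n\omega_j}\}$ to $Z(\mathbb C)$, and hence to $Y_{\mathbb C}$. We will deform $g$ in this way.

**Step 2. The monodromy lies in a minimal parabolic subgroup.**

Let $P_0$ be a minimal real parabolic subgroup of $\mathbf G$. Consider
$$x(s)=g(s)^{-1}P_0\in(\mathbf G/P_0)(\mathcal M).$$
By Observation 2.3, it converges uniformly on $T_\varepsilon$ to a real point $x_0$. The tori $T_\varepsilon$ are invariant under $\mu_n^d$, and $x(\zeta s)=\varphi(\zeta)^{-1}x(s)$. Passing to the limit shows that $\Phi$ fixes $x_0$.

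Thus $\Phi$ lies in the stabiliser $P$ of $x_0$, which is again a minimal real parabolic subgroup. In characteristic zero, every reductive subgroup of a linear algebraic group lies in a Levi subgroup defined over the same field [15]. Choose a real Levi subgroup $L\subset P$ containing $\Phi$.

**Step 3. Removing the unipotent factors.**

Let $U^+$ be the unipotent radical of $P$, and let $U^-$ be that of the opposite parabolic subgroup containing $L$. Multiplication identifies $U^-\times L\times U^+$ with a Zariski open neighbourhood of $1$ in $\mathbf G$.

Since $g(s_0)=1$ and the domain of $g$ is connected, the identity theorem shows that $g$ is an $\mathcal M$-point of this open set. Write
$$g=u^-\,l\,u^+,\qquad u^\pm\in U^\pm(\mathcal M),\quad l\in L(\mathcal M).$$
For small $\varepsilon$, the three factors are defined and real on $T_\varepsilon$. Uniqueness of the decomposition and (4.1) give
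$$u^-(\zeta s)=u^-(s),\qquad l(\zeta s)=l(s)\varphi(\zeta),\qquad u^+(\zeta s)=\varphi(\zeta)^{-1}u^+(s)\varphi(\zeta).$$
The logarithm on a unipotent group is polynomial and commutes with conjugation. Therefore
$$\exp(\lambda\log u^-)\;l\;\exp(\lambda\log u^+),\qquad0\le\lambda\le1,$$
is a homotopy between $l$ and $g$ through maps satisfying (4.1).

**Step 4. Extracting the helix.**

Let $A$ be the maximal split torus in the centre of $L$. Let $\chi_1,\dots,\chi_p$ be a basis of the group of characters of $L$ defined over $\mathbb R$. Their restrictions form a basis of a subgroup of finite index in the character group of $A$. Since $P$ is minimal, $L/A$ is anisotropic. Consequently
$$(\log|\chi_1|,\dots,\log|\chi_p|):L(\mathbb R)\to\mathbb R^p\tag{4.2}$$
is a proper map.

By Observation 2.3, $\chi_j(l(s))=c_js^{\alpha_j}(1+o(1))$. Replacing $n$ by a multiple $Nn$, and $g(s)$ by $g(s^N)$, multiplies every $\alpha_j$ by $N$ and preserves the conclusions of the previous steps. We may therefore assume that there is a real homomorphism $a:\mathbb G_m^d\to A$ with $\chi_j(a(s))=s^{\alpha_j}$ for all $j$.

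Put $m=a^{-1}l$. Then $\chi_j(m)\to c_j\ne0$. By properness of (4.2), the real points $m(s_\varepsilon)$ remain in a compact subset of $L(\mathbb R)$. Observation 2.3(1), applied to the matrix entries, shows that $m$ converges uniformly on $T_\varepsilon$ to some $m_0\in L(\mathbb R)$.

The transformation rule for $l$ reads
$$a(\zeta)m(\zeta s)=m(s)\varphi(\zeta).$$
In the limit it gives $a(\zeta)m_0=m_0\varphi(\zeta)$. As $A$ is central in $L$, we conclude that
$$\varphi(\zeta)=a(\zeta),\qquad m(\zeta s)=m(s).$$

For small $\varepsilon$, the map $m_0^{-1}m$ is uniformly close to $1$ on $T_\varepsilon$. Hence
$$a(s)\,m_0\exp\bigl(\lambda\log(m_0^{-1}m(s))\bigr),\qquad0\le\lambda\le1,$$
is a homotopy between $a(s)m_0$ and $l$ through maps satisfying (4.1).

Let $y\in\mathbf Y(\mathbb R)$ be the image of $m_0o$. It is fixed by $a(\mu_n^d)$, because $a(\zeta)m_0o=m_0\varphi(\zeta)o=m_0o$. We have deformed $f$ on a small torus, through real maps, to the complex helix $s^n\mapsto a(s)y$. Lemma 2.2 completes the proof. ∎

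## 5. Approximation and interpolation

In this section $\theta$ satisfies the hypothesis of Theorem 1.5. Write $\mathfrak g'=[\mathfrak g,\mathfrak g]=\mathfrak k\oplus\mathfrak p'$, where $\theta=1$ on $\mathfrak k$ and $\theta=-1$ on $\mathfrak p'$. The space $[\mathfrak p',\mathfrak p']\oplus\mathfrak p'$ is an ideal whose orthogonal complement lies in $\mathfrak k$. The hypothesis therefore gives
$$[\mathfrak p',\mathfrak p']=\mathfrak k.\tag{5.1}$$

Let $\mathcal G$ be the group of symmetric polynomial maps $\mathbb T^d\to G'$. Call a symmetric trigonometric polynomial $\xi:\mathbb T^d\to\mathfrak g'$ *elementary* if $\exp(x\xi)\in\mathcal G$ for every $x\in\mathbb R$.

**Lemma 5.1.** *The elementary maps span the space of symmetric trigonometric polynomials with values in $\mathfrak g'$.*

*Proof.* Identify $SU(2)$ with the unit quaternions. Call $(\kappa,\eta)\in\mathfrak k\times\mathfrak p'$ a *standard pair* if $\kappa=d\rho(\mathbf i)$ and $\eta=d\rho(\mathbf j)$ for a homomorphism $\rho:SU(2)\to G'$. For $k\in\mathbb Z^d$, put
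$$w_\pm(t)=\mathbf i\cos(k\cdot t)\pm\mathbf j\sin(k\cdot t).$$
The map $d\rho(w_\pm)$ is symmetric. It is elementary because
$$\exp(x\,d\rho(w_\pm))=\rho(\cos x+w_\pm\sin x)$$
and $\rho$ is polynomial. Thus the span of the elementary maps contains $\kappa\cos(k\cdot t)$ and $\eta\sin(k\cdot t)$. It remains to show that the members of standard pairs span $\mathfrak k$ and $\mathfrak p'$.

Let $\mathfrak a\subset\mathfrak p'$ be a maximal abelian subspace. The restricted root decomposition [11, Chapter VII, §11] gives
$$\mathfrak p'=\mathfrak a\oplus\bigoplus_{\alpha>0}\mathfrak p_\alpha,\qquad[\mathfrak a,\mathfrak p']=\bigoplus_{\alpha>0}\mathfrak k_\alpha,$$
and the vectors $H_\alpha$ dual to the roots span $\mathfrak a$. For nonzero $\eta\in\mathfrak p_\alpha$, the vectors $H_\alpha$, $\eta$ and $\kappa=[H_\alpha,\eta]$ span a copy of $\mathfrak{su}(2)$. Every nonzero element of $\mathfrak k_\alpha$ arises as such a $\kappa$.

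Since $\kappa$ is orthogonal to $\eta$ and to $H_\alpha$, both $(\kappa,\eta)$ and $(\kappa,H_\alpha)$ become standard pairs after rescaling their members. Hence the second members of standard pairs span $\mathfrak p'$, and the span of the first members contains $[\mathfrak a,\mathfrak p']$. Every element of $\mathfrak p'$ lies in some $\mathfrak a$, so (5.1) finishes the proof. ∎

**Lemma 5.2.** *Let $g=\exp(\xi_1)\cdots\exp(\xi_N)$, where the $\xi_j:\mathbb T^d\to\mathfrak g'$ are symmetric and of class $\mathcal C^r$. For every finite set $\Sigma\subset\mathbb T^d$, the map $g$ is a $\mathcal C^r$ limit of elements of $\mathcal G$ having the same $r$-jets as $g$ on $\Sigma$.*

*Proof.* We work in the Banach algebra $\mathcal C^r(\mathbb T^d,\operatorname{End}V)$. If $\eta_1,\dots,\eta_p$ are elementary, the Lie product formula gives
$$\exp(\eta_1+\dots+\eta_p)=\lim_{n\to\infty}\bigl(\exp(\eta_1/n)\cdots\exp(\eta_p/n)\bigr)^n\in\overline{\mathcal G}.$$
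The Fejér means of $\xi_j$ are symmetric and converge to $\xi_j$ in $\mathcal C^r$. By Lemma 5.1, $\exp(\xi_j)\in\overline{\mathcal G}$. Hence there is a sequence $g_n\in\mathcal G$ converging to $g$.

Enlarge $\Sigma$ so that $\Sigma=-\Sigma$. The symmetric $r$-jets along $\Sigma$ of maps to $G'$ form a finite dimensional Lie group $J$. Its Lie algebra consists of the symmetric jets of maps to $\mathfrak g'$, each of which is the jet of a symmetric trigonometric polynomial. By Lemma 5.1, this Lie algebra has a basis formed by the jets of elementary maps $\eta_1,\dots,\eta_p$.

Put $e(x)=\exp(x_1\eta_1)\cdots\exp(x_p\eta_p)\in\mathcal G$. Taking the jet of $e(x)$ gives a local diffeomorphism $(\mathbb R^p,0)\to(J,1)$. For large $n$ we can therefore choose $x^{(n)}\to0$ such that $e(x^{(n)})$ and $gg_n^{-1}$ have the same jets on $\Sigma$. The maps $e(x^{(n)})g_n$ are as required. ∎

*Proof of Theorem 1.5.* The implication (3)⇒(1) is clear.

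**(1)⇒(2).** Sufficiently close symmetric maps are symmetrically homotopic: project the segment between them to the nearest point of $Y$. The homotopy condition thus follows from Theorem 1.4.

Let $\chi:Y\to\mathbb S^1$ be the pullback of a character of $B$. Then $\chi(gy)=\psi(g)\chi(y)$ for a character $\psi$ of $G$. If $p$ is a complex valued polynomial close to $\chi$ on $Y$, then
$$y\mapsto\int_G\overline{\psi(g)}\,p(gy)\,dg$$
is a nonzero polynomial function on $Y$ with the same transformation rule. By transitivity it is a multiple of $\chi$. Hence $\chi$ is polynomial.

For a polynomial map $\tilde f:\mathbb T^d\to Y$, the functions $\chi\circ\tilde f$ and $\bar\chi\circ\tilde f$ are mutually inverse Laurent polynomials, and so are constant multiples of monomials. Thus $q\circ\tilde f$ is affine. A uniform limit of affine maps is affine.

**(2)⇒(3).** Let $f_\lambda$ be a symmetric homotopy from $f_0=f$ to a symmetric helix $f_1=h$.

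We first arrange that $q\circ f_\lambda$ is independent of $\lambda$. The connected centre of $G$ acts transitively on $B$. Let $\mathfrak z$ be the orthogonal complement, in its Lie algebra, of the kernel of the infinitesimal action. This space is $\theta$-invariant, and for each $b\in B$ the map $\nu\mapsto\exp(\nu)b$ is a covering $\mathfrak z\to B$. There is therefore a unique continuous family $\nu_\lambda:\mathbb T^d\to\mathfrak z$ with
$$\nu_0=0,\qquad q\circ f_\lambda=\exp(\nu_\lambda)(q\circ f).$$
It is symmetric by uniqueness. Since $q\circ f$ and $q\circ h$ are affine, $\nu_1$ is affine and periodic, hence constant. Thus $\exp(-\nu_1)h$ is again a symmetric helix. Replacing $f_\lambda$ by $\exp(-\nu_\lambda)f_\lambda$, we may assume that each path $\lambda\mapsto f_\lambda(t)$ stays in one $G'$-orbit.

If $y,y'$ lie in the same $G'$-orbit and are sufficiently close, there is a unique small $\tau(y,y')\in\mathfrak g'$ such that
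$$\tau(y,y')\perp\mathfrak g'_y,\qquad\exp(\tau(y,y'))\,y=y'.$$
By the inverse function theorem, $\tau$ is smooth on a neighbourhood of the diagonal in $Y\times_BY$. By uniqueness, it commutes with $\theta$.

Subdividing the homotopy and applying $\tau$ to consecutive maps, we obtain
$$f=\exp(\xi_1)\cdots\exp(\xi_N)\,h$$
with continuous symmetric $\xi_j:\mathbb T^d\to\mathfrak g'$. Replace the $\xi_j$ by close smooth symmetric approximations, and call the resulting map $f'$. It is smooth, is close to $f$, and satisfies $q\circ f'=q\circ f$. Therefore
$$f=\exp(\tau(f',f))\,f',$$
where $\tau(f',f)$ is symmetric and of class $\mathcal C^r$.

We have written $f=gh$ with $g$ as in Lemma 5.2. If $\tilde g\in\mathcal G$ approximates and interpolates $g$, then the symmetric polynomial map $\tilde gh$ approximates and interpolates $f$. ∎

## 6. Counterexamples

Helices cannot be replaced by constant maps in Theorem 1.3, even when $Y$ is simply connected.

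**Example 6.1.** Let $Y\subset\Lambda^3\mathbb R^6$ be the Grassmannian of oriented $3$-planes. For $j=1,2,3$ put
$$v_j(x)=\cos(x/2)\,e_{2j-1}+\sin(x/2)\,e_{2j}.$$
Then $h(t_1,t_2)=v_1(t_1)\wedge v_2(t_2)\wedge v_3(t_1+t_2)$ is a helix $\mathbb T^2\to Y$.

The pullback of the tautological bundle is a sum of three line bundles with first Stiefel–Whitney classes $a$, $b$ and $a+b$, where $a,b$ is the standard basis of $H^1(\mathbb T^2;\mathbb Z/2)$. Its second Stiefel–Whitney class is $ab\ne0$. Hence $h$ is not null-homotopic.

The obstruction in Theorem 1.3 can disappear once denominators are allowed. It therefore cannot be deduced from obstructions to the existence of regular maps.

**Example 6.2.** Approximate a degree one map $\mathbb T^3\to\mathbb S^3\subset\mathbb C^2$ by a pair $(p_0,p_1)$ of trigonometric polynomials. Then
$$[p_0:p_1]:\mathbb T^3\to\mathbb{CP}^1=\mathbb S^2$$
is a regular map. A null-homotopy of it would lift through the Hopf fibration and deform the degree one map into a circle, which is impossible. By Corollary 1.7, this regular map is not homotopic to any polynomial map.

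Finally, the hypothesis on $\theta$ in Theorem 1.5 cannot be dropped.

**Example 6.3.** Take $Y=\mathbb S^2$, $G=SO(3)$, $\theta=1$ and $d=1$. The coordinates of a symmetric polynomial map are even real trigonometric polynomials, and hence Laurent polynomials with real coefficients. Their squares sum to $1$, so they are bounded on $\mathbb R^*$ and must be constant.

On the other hand, $t\mapsto(\cos(\cos t),\sin(\cos t),0)$ is nonconstant and symmetrically homotopic to a constant. It satisfies condition (2) of Theorem 1.5 but not condition (1).
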